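\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\UU}{\operatorname{U}}
\newcommand{\Sa}{\operatorname{S}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\geps}{\mathfrak g_\epsilon}

\title[Simplicity of the Virasoro central quotients]{A short proof that nonzero central quotients of the Virasoro enveloping algebra are simple}
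\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pham and Tan recently showed that for $c\neq0$, every nonzero subspace of $\mathrm U(\mathrm{Vir})/(z-c)$ stable under the adjoint action contains the scalars. We give a short, self-contained proof.

After extending scalars to the even part of an exterior algebra, we write down inner derivations $Y$ whose square sends every generator to a scalar. On an element of order $d$, the operator $Y^{2d}$ then evaluates the leading symbol at a point, up to a constant factor. Taylor's formula provides a point where the value is nonzero. No order reduction algorithm is needed.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof of a recent theorem on the ideals of the enveloping algebra of the Virasoro algebra. We work over an arbitrary field $\kk$ of characteristic $0$.

The \emph{Witt algebra} $W$ has basis $e_m=t^{m+1}\frac{d}{dt}$, $m\in\ZZ$. The \emph{Virasoro algebra} is $\Vir=W\oplus\kk z$, where $z$ is central and
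\begin{equation}\label{eq: Vir}
[e_m,e_n]=(n-m)e_{m+n}+\frac{m^3-m}{12}\,\delta_{m+n,0}\,z.
\end{equation}
For $c\in\kk$, put $\calA_c=\UU(\Vir)/(z-c)$. Petukhov and Sierra conjectured that this ring is simple when $c\neq0$ \cite[Conjecture 7.2.1]{PS}. Pham and Tan confirmed this by proving more.

\begin{theorem}[{\cite[Theorem 1.2]{PT}}]\label{thm: main}
Let $c\in\kk^\times$. If $V$ is a nonzero subspace of $\calA_c$ with $[e_m,V]\subseteq V$ for all $m\in\ZZ$, then $\kk\subseteq V$.

Consequently, for $c\in\kk$, the algebra $\calA_c$ is simple precisely when $c\ne0$.
\end{theorem}

Before \cite{PT}, Iyudu and Sierra had shown that proper quotients of $\calA_c$ have finite Gelfand--Kirillov dimension \cite{IS}. The Poisson analogue of the conjecture was proved in \cite{PS}, and the analogue for affine Kac--Moody algebras by Biswal and Sierra \cite{BS}. Feigin, Kanel-Belov and Khoroshkin showed that the conjecture would follow from one of Etingof \cite{FKK}.

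As far as we know, the only previous proof of Theorem~\ref{thm: main} is the one in \cite{PT}. It starts from the observation that the standard polynomial $\St_4$ in the operators $\ad e_m$ kills $W$ but leaves a central term in $\Vir$. Pham and Tan use this to lower the order of an element from $d$ to $d-1$ by means of $\St_{2d+2}$. That operator deletes one letter of each monomial and shifts the other $d-1$. Most of their work goes into expanding the result over ordered set partitions and proving that the shifted monomials do not cancel.

We start from the same observation, and like them we use exterior coefficients in the manner of Rosset \cite{Ro}. The difference is that we delete all the letters at once. No shifted letters remain, and the operator becomes, up to a constant, a ring homomorphism applied to the leading symbol. Let $R$ be the even part of an exterior algebra. To every finite sequence $q$ of integers, Definition~\ref{def: Y} attaches an inner derivation $Y_q$ of $R\otimes\calA_c$ and a point $\chi(q)=(\chi_p(q))_{p\in\ZZ}$ with coordinates in $R$.

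\begin{theorem}\label{thm: evaluation}
Let $w\in\calA_c$ have order $d$ and leading symbol $f\in\kk[x_p\mid p\in\ZZ]$. Then
\[
Y_q^{2d}(1\otimes w)=\frac{(2d)!}{2^d}\,f(\chi(q))\otimes 1 .
\]
\end{theorem}

\begin{proposition}\label{prop: nonvanishing}
Let $c\ne0$. For every nonzero $f\in\kk[x_p\mid p\in\ZZ]$ there is a sequence $q$ with $f(\chi(q))\neq0$.
\end{proposition}

Theorem~\ref{thm: main} follows immediately from these two statements. The only outside result that we use is the PBW theorem.

\textbf{Organization of the paper:} Section~\ref{sec: sandwich} proves Theorem~\ref{thm: evaluation}, and Section~\ref{sec: vir} proves Proposition~\ref{prop: nonvanishing} and Theorem~\ref{thm: main}. The rest is supplementary. Section~\ref{sec: super} adapts the argument to the $N=1$ super-Virasoro algebras. Section~\ref{sec: related} deduces Etingof's conjecture and compares our proof with earlier work.

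\section{Sandwich elements and the PBW filtration}\label{sec: sandwich}

In this section, we construct $Y_q$ and compute its powers, first on a letter and then on a monomial.

\subsection{The PBW filtration and exterior coefficients}
Let $F_d\subseteq\calA_c$ be the span of all products of at most $d$ of the \emph{letters} $e_p$, and let $F_{-1}=0$. By the PBW theorem, the associated graded ring is $\Sa(W)=\kk[x_p\mid p\in\ZZ]$, where $x_p$ is the class of $e_p$. An element $w\in F_d\setminus F_{d-1}$ has \emph{order} $d$. Its \emph{leading symbol} is its class in $F_d/F_{d-1}$, a nonzero homogeneous polynomial of degree $d$. We write $\partial_p=\partial/\partial x_p$.

Let $\Lambda$ be the exterior algebra over $\kk$ on $\xi_1,\xi_2,\dots$, and let $R$ be its even part. Then $R$ is commutative, and we identify it with the central subring $R\otimes1$ of $R\otimes\calA_c$. On $\Lambda[t,t^{-1}]$, a prime denotes the derivation $t\frac{d}{dt}$, so that $(t^m)'=mt^m$. For $a=\sum_m a_mt^m\in R[t,t^{-1}]$, put
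\[
e(a)=\sum_m a_m\otimes e_m\in R\otimes\calA_c,\qquad \langle a\rangle=a_0\in R.
\]
By $R$-bilinearity, \eqref{eq: Vir} becomes
\begin{equation}\label{eq: bracket}
[e(a),e(b)]=e(ab'-a'b)+\frac{c}{12}\bigl\langle(a'''-a')\,b\bigr\rangle .
\end{equation}

\begin{definition}\label{def: Y}
For $n\geq0$ and $q=(q_1,\dots,q_n)\in\ZZ^n$, let $u=\sum_{i=1}^n\xi_it^{q_i}$ and $y=uu'\in R[t,t^{-1}]$. Define
\[
Y_q=\ad e(y),\qquad \chi_p(q)=\frac c6\,\langle uu'u''u'''\,t^p\rangle\in R\quad(p\in\ZZ).
\]
For a polynomial $f$, we write $f(\chi(q))\in R$ for its value at $x_p=\chi_p(q)$.
\end{definition}

Since $u^{(k)}=\sum_iq_i^k\xi_it^{q_i}$, the coefficients of $uu'u''u'''$ are given by Vandermonde determinants:
\begin{equation}\label{eq: chi}
\chi_p(q)=\frac c6\sum_{\wt(J)=-p}\Delta(q_J)\,\xi_{j_1}\xi_{j_2}\xi_{j_3}\xi_{j_4}.
\end{equation}
Here $J=\{j_1<j_2<j_3<j_4\}\subseteq\{1,\dots,n\}$, with $\wt(J)=\sum_{j\in J}q_j$ and $\Delta(q_J)=\prod_{\alpha<\beta}(q_{j_\beta}-q_{j_\alpha})$.

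\subsection{The action on a letter and on a monomial}

\begin{lemma}\label{lem: letter}
For all $p\in\ZZ$, we have $Y_q^2(e_p)=\chi_p(q)$ and $Y_q^3(e_p)=0$.
\end{lemma}

\begin{proof}
The elements $u,u',u'',\dots$ are odd, so they anticommute and square to zero. Hence
\[
y=uu',\qquad y'=uu'',\qquad y''=u'u''+uu''',\qquad y'''=2u'u'''+uu^{(4)}.
\]
A product with a repeated factor vanishes, so
\begin{equation}\label{eq: products}
y^2=yy'=yy''=yy'''=(y')^2=0,\qquad y'y'''=-2\,uu'u''u'''.
\end{equation}
Let $a=t^p$ and $b=ya'-y'a$, so that $b'=ya''-y''a$. By \eqref{eq: products}, we have $yb'=y'b=0$ and $y'''b=2\,uu'u''u'''a$. Now $Y_q(e_p)\in e(b)+R$ by \eqref{eq: bracket}, and $Y_q$ kills $R$. Using \eqref{eq: bracket} again,
\begin{equation}\label{eq: square}
Y_q^2(e_p)=[e(y),e(b)]=\frac{c}{12}\langle y'''b\rangle=\chi_p(q).
\end{equation}
This lies in $R$, so $Y_q^3(e_p)=0$.
\end{proof}

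For $c=0$, the lemma says that $(\ad e(y))^2=0$ on $R\otimes W$. In Kostrikin's terminology \cite{Ko}, $e(y)$ is a \emph{sandwich element} of that Lie algebra.

\begin{proof}[Proof of Theorem~\ref{thm: evaluation}]
Let $\ell\le d$. As $Y=Y_q$ is a derivation, the Leibniz rule gives
\[
Y^{2d}(e_{p_1}\cdots e_{p_\ell})=\sum_{k_1+\dots+k_\ell=2d}\frac{(2d)!}{k_1!\cdots k_\ell!}\;Y^{k_1}(e_{p_1})\cdots Y^{k_\ell}(e_{p_\ell}).
\]
By Lemma~\ref{lem: letter}, a term vanishes unless every $k_i\le2$, which forces $\ell=d$ and $k_1=\dots=k_d=2$. So the sum is $0$ if $\ell<d$, and it is $\frac{(2d)!}{2^d}\chi_{p_1}(q)\cdots\chi_{p_d}(q)$ if $\ell=d$. The theorem follows by linearity.
\end{proof}

\section{Simplicity of the Virasoro central quotients}\label{sec: vir}

In this section, we choose $q$ and finish the proof. By appending four entries to $q$, we can move one coordinate of $\chi(q)$ infinitesimally while fixing all the other coordinates on which $f$ depends.

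\begin{proof}[Proof of Proposition~\ref{prop: nonvanishing}]
We use induction on $\deg f$. If $f$ is constant, take $q$ empty. Otherwise, since $\operatorname{char}\kk=0$, there is $\mu$ with $\partial_\mu f\ne0$. By induction, there is $q\in\ZZ^n$ with $(\partial_\mu f)(\chi(q))\neq0$. Choose $M$ such that $f$ involves only variables $x_p$ with $|p|\le M$; in particular $|\mu|\le M$. Take an integer $N>2M+\sum_i|q_i|$ and set
\[
\tilde q=(q_1,\dots,q_n,\;N,\;2N,\;3N,\;-6N-\mu).
\]
The four new entries are distinct and add up to $-\mu$. The sum of any one, two or three of them has absolute value at least $N-M$. Hence $|\wt(J)|>M$ whenever $J$ contains some, but not all, of the four new indices. For $|p|\le M$, formula \eqref{eq: chi} therefore gives
\[
\chi_p(\tilde q)=\chi_p(q)+\delta_{p,\mu}\,\eta,
\]
where $\eta$ is a scalar multiple of $\xi_{n+1}\xi_{n+2}\xi_{n+3}\xi_{n+4}$. The scalar is nonzero because $c\ne0$ and the new entries are distinct. Since $R$ is commutative and $\eta^2=0$, Taylor's formula reads
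\[
f(\chi(\tilde q))=f(\chi(q))+\eta\cdot(\partial_\mu f)(\chi(q)).
\]
Both $f(\chi(q))$ and $(\partial_\mu f)(\chi(q))$ involve only $\xi_1,\dots,\xi_n$. So the second summand is nonzero and cannot cancel the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $0\ne w\in V$ have order $d$ and leading symbol $f$. By Proposition~\ref{prop: nonvanishing}, there is $q$ with $\rho:=f(\chi(q))\ne0$. Writing $y=\sum_my_mt^m$, we have $Y_q=\sum_my_m\otimes\ad e_m$, so $Y_q$ preserves $R\otimes V$. Theorem~\ref{thm: evaluation} now gives $\rho\otimes1\in R\otimes V$. Choose a linear map $\lambda\colon R\to\kk$ with $\lambda(\rho)=1$. Applying $\lambda\otimes\mathrm{id}$, we obtain $1\in V$.

Two-sided ideals are stable under every $\ad e_m$, so $\calA_c$ is simple for $c\ne0$. For $c=0$, the augmentation ideal of $\calA_0=\UU(W)$ is nonzero and proper.
\end{proof}

\section{The Neveu--Schwarz and Ramond central quotients}\label{sec: super}

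In this section, we check that the same argument gives the super version of Theorem~\ref{thm: main}. For $\epsilon\in\{0,\frac12\}$, the Lie superalgebra $\geps$ has even part $\Vir$ and odd basis $G_r$, $r\in\ZZ+\epsilon$. The element $z$ is central and
\[
[e_m,G_r]=\Bigl(r-\frac m2\Bigr)G_{m+r},\qquad [G_r,G_s]=-2e_{r+s}+\frac{4r^2-1}{12}\,\delta_{r+s,0}\,z.
\]
Filter $\calB_c=\UU(\geps)/(z-c)$ by the number of letters $e_p$ and $G_r$. By the PBW theorem, $\gr\calB_c$ is the free supercommutative algebra on the even variables $x_p$ and the odd variables $g_r$, the classes of the $G_r$.

\begin{theorem}[{\cite[Theorem 1.5]{PT}}]
If $c\neq0$, every nonzero subspace $V\subseteq\calB_c$ stable under the super adjoint action of $\geps$ contains $\kk$. The algebra $\calB_c$ is simple precisely when $c\ne0$.
\end{theorem}

\begin{proof}
Let $0\neq w\in V$ have order $d$ and leading symbol $f=f_k+f_{k+1}+\cdots$, where $f_j$ has degree $j$ in the odd variables and $f_k\ne0$. Suppose $k\geq1$. In the class of $\ad(G_s)(w)$ in $F_d/F_{d-1}$, the part of degree $k-1$ in the odd variables is $-2\sum_rx_{r+s}\,\partial f_k/\partial g_r$. For large $s$ this is nonzero, because the variables $x_{r+s}$ in the sum do not occur in $f$. Repeating this step, we may assume $f_0\ne0$.

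For $a=\sum_ra_rt^r\in t^\epsilon R[t,t^{-1}]$, put $G(a)=\sum_ra_r\otimes G_r$. Then $Y_q(G(a))=G(b)$ with $b=ya'-\frac12y'a$. By \eqref{eq: products}, $yb'=y'b=0$, so $Y_q^2(G_r)=0$. The Leibniz rule now gives $Y_q^{2d}(w)=\frac{(2d)!}{2^d}f_0(\chi(q))$, and $1\in V$ follows as in Section~\ref{sec: vir}.

To pass to ideals, we repeat the argument of \cite{PT}. Let $c\neq0$ and let $\theta$ be the parity automorphism. A $\theta$-stable ideal is stable under the super adjoint action, so it is $0$ or $\calB_c$. If $I$ is a nonzero proper ideal, applying this to $I\cap\theta(I)$ and $I+\theta(I)$ gives $\calB_c=I\oplus\theta(I)$. Then $\calB_c$ has a nonscalar central idempotent. Its leading symbol $h$ is nonconstant, and commuting with $e_m$ gives
\[
\sum_p(p-m)\,x_{p+m}\,\partial_ph+\sum_r\Bigl(r-\frac m2\Bigr)g_{r+m}\frac{\partial h}{\partial g_r}=0.
\]
This fails for large $m$, when the coefficients are nonzero and the shifted variables do not occur in $h$. Finally, $\calB_0$ has a nonzero proper augmentation ideal.
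\end{proof}

\section{An application and related work}\label{sec: related}

\subsection{Etingof's conjecture}
Pham and Tan also use their algorithm to prove a strong form of the conjecture of Etingof recorded in \cite{FKK}. This too follows from Lemma~\ref{lem: letter} and Proposition~\ref{prop: nonvanishing}. We return to $\calA_c$.

\begin{corollary}[{\cite[Theorem 5.1]{PT}, for $\Vir$}]
Let $c\neq0$ and $d\geq1$. The map $F_d/F_{d-2}\to\Sa^d(W)$ has no $W$-equivariant section over any nonzero submodule of $\Sa^d(W)$.
\end{corollary}

\begin{proof}
Suppose that such a section sends $f\ne0$ to the class of $w\in F_d$. Choose $q$ with $f(\chi(q))\ne0$ and let $Y=Y_q$. Since $Y^2$ kills each $x_p$ in $R\otimes\Sa(W)$, we have $Y^{d+1}(f)=0$. By equivariance, $Y^{d+1}(w)\in R\otimes F_{d-2}$.

Now expand $Y^{d+1}(w)$ by the Leibniz rule. A term can survive modulo $R\otimes F_{d-2}$ only if it comes from a monomial of length $d$, with $Y^2$ applied to one letter and $Y$ to each of the others. Therefore
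\[
\sum_p\chi_p(q)\,(\partial_pf)\bigl((Yx_m)_{m\in\ZZ}\bigr)=0\qquad\text{in }R\otimes\Sa^{d-1}(W).
\]
By \eqref{eq: square}, the $R$-algebra map $R\otimes\Sa(W)\to R$ with $x_m\mapsto\frac c{12}\langle y'''t^m\rangle$ sends $Yx_m$ to $\chi_m(q)$. Applying it and using Euler's identity, we get $d\cdot f(\chi(q))=0$, a contradiction.
\end{proof}

\subsection{Work of Pham and Tan, and standard identities}
The operator $X=\sum_i\xi_i\otimes\ad e_{q_i}$ satisfies $X^2=Y_q$. For $f$ homogeneous of degree $d$, the proof of Proposition~\ref{prop: nonvanishing} produces $q$ of length $4d$. Expanding $X^{4d}$ as in \cite{Ro} gives
\[
Y_q^{2d}=\xi_1\cdots\xi_{4d}\otimes\St_{4d}(\ad e_{q_1},\dots,\ad e_{q_{4d}}),
\]
where $\St_n(a_1,\dots,a_n)=\sum_\sigma\operatorname{sgn}(\sigma)\,a_{\sigma(1)}\cdots a_{\sigma(n)}$. So, for $c\neq0$, each element of order $d$ is sent to a nonzero scalar by a single standard polynomial of degree $4d$.

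In this language, Lemma~\ref{lem: letter} for $c=0$ is the classical standard Lie identity of degree $5$ for $W$; see \cite{Ra}. The central term $\frac c6\Delta(q_J)$ was found in \cite[Lemma 3.5]{PT} by alternating the structure constants. The device of taking four large exponents with sum $-\mu$ to detect $x_\mu$ is also from \cite{PT}, as is the use of $\ad G_s$ to create even letters. Computing standard polynomials of vector fields as powers of an odd derivation is a method of Dzhumadil'daev \cite{Dz}. Petukhov \cite{Pe} has recently used even standard polynomials, written as symmetrized products of brackets, to study the ideals of $\calA_0=\UU(W)$.

What is new here is the evaluation formula of Theorem~\ref{thm: evaluation}, together with the proof of nonvanishing by Taylor's formula. They make unnecessary the signed expansion over ordered set partitions \cite[Propositions 2.11 and 3.8]{PT}, the computation of the leading term after one reduction \cite[Proposition 3.12]{PT}, and the injectivity of $\St_{2d-2}$ on the remaining letters \cite[Lemma 3.13]{PT}.

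\end{document}
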